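\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{(\roman{enumi})}

\def\K{\mathbb{K}}
\def\L{\mathcal{L}}
\def\Lip{\mathrm{Lip}}
\def\Lipo{\mathrm{Lip}_0}
\def\Lipa{\mathrm{Lip}_\alpha}
\def\fin{\mathrm{FIN}}
\def\cofin{\mathrm{COFIN}}
\def\mfin{\mathrm{MFIN}}
\newcommand{\pair}[2]{\langle #1,#2\rangle}

\begin{document}

\title[Short proofs of duality for Lipschitz ideals]{Short proofs of the duality theorems for ideals of Lipschitz maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cabrera-Padilla, Ch\'avez-Dom\'{\i}nguez, Jim\'enez-Vargas and Villegas-Vallecillos proved that, for every Lipschitz cross-norm $\alpha$, the $\alpha$-Lipschitz operators from a pointed metric space $X$ to a dual Banach space $E^*$ form the dual of $X\widehat{\boxtimes}_\alpha E$. We prove this theorem directly from the definitions, with no auxiliary results. We also shorten the proofs of its two companions: the description of the spaces of Lipschitz maps that arise in this way, and the representation theorem for maximal Lipschitz operator Banach ideals. For the latter, one application of the Hahn--Banach theorem replaces the principle of local reflexivity, the extension lemma and the embedding lemma.
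\end{abstract}

\maketitle

\section*{Introduction}

Many spaces of linear operators are duals of tensor products, and this is the starting point of the theory presented by A. Defant and K. Floret in \cite{df}. The same is true of spaces of Lipschitz maps. J. A. Johnson \cite{j70} found a predual for the space of all Lipschitz maps into a dual Banach space. J. A. Ch\'avez-Dom\'{\i}nguez \cite{cd11} did so for the Lipschitz $p$-summing maps of J. D. Farmer and W. B. Johnson \cite{fj}. A common framework was then provided by M. G. Cabrera-Padilla, J. A. Ch\'avez-Dom\'{\i}nguez, A. Jim\'enez-Vargas and M. Villegas-Vallecillos, who introduced the Lipschitz tensor product $X\boxtimes E$ in \cite{tensor}. The main theorem of their paper \cite{dual} is the canonical isometric identification
$$
\Lipa(X,E^*)=(X\widehat{\boxtimes}_\alpha E)^*
$$
for an arbitrary Lipschitz cross-norm $\alpha$. Two further theorems in \cite{dual} say which spaces of maps are of the form $\Lipa(X,E^*)$, and show that maximal ideals are represented in this way. The last result was published in \cite{max}. For cross-norms induced by linear tensor norms, K. Saadi \cite{saadi} obtained such identifications by passing to the Lipschitz-free space.

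The aim of this note is to simplify the proofs of the three theorems of \cite{dual}, keeping their full generality. We use no result from the papers just mentioned. Our only tools are the Hahn--Banach theorem, in its extension and separation forms, and Alaoglu's theorem. All comparisons refer to the arXiv version of \cite{dual}.

The note is arranged as follows. Section \ref{s1} contains the definitions. In Section \ref{s2} we prove the main theorem. The original proof first shows that $\Lipa(X,E^*)$ is a normed subspace of $\Lipo(X,E^*)$, imports a linear embedding from \cite{tensor}, and then estimates the norm in each direction. We start instead from the dual space, using the formula for the inverse map given in \cite{dual}. A single identity then gives the equality of norms, and the preliminary results are not needed. Surjectivity follows by the familiar argument from the moment problem of Riesz, Helly and Hahn. The original proof is already elementary, so the gain here is one of economy and not a new method.

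In Section \ref{s3} we prove the converse theorem by one separation argument, of the kind that underlies the Dixmier--Ng theorem \cite{ng}. It replaces the embedding into $B(X,E^*)^*$, the extension to the bidual and the appeal to Goldstine's theorem in \cite[Section 6]{dual}.

The largest saving is in Section \ref{s4}, on the representation theorem. Following the linear model \cite[17.5]{df}, the proof in \cite[Section 7]{dual} uses the principle of local reflexivity to establish an extension lemma and an embedding lemma for $X\boxtimes_\alpha E^{**}$. We show that the theorem follows at once from an inequality about finite sums, Lemma \ref{lem}, which we prove in full. That inequality is classical. It expresses the duality $\L(H,E)^*=H\otimes_\pi E^*$ for finite-dimensional $H$, from which local reflexivity is often derived, and the reduction to $\ell_\infty^m(E)$ in its proof is a standard device; see D. W. Dean \cite{dean} and \cite[Section 6]{df}. Our contribution is to apply it directly, so that no local reflexivity operator has to be produced and no functional has to be extended to $X\boxtimes E^{**}$.

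\section{Notation and definitions}\label{s1}

Throughout, $X$ is a metric space with base point $0$, and $E$ is a Banach space over $\K=\mathbb{R}$ or $\mathbb{C}$, with closed unit ball $B_E$ and canonical embedding $\kappa_E\colon E\to E^{**}$. We write $\L(E,F)$ for the bounded linear operators, $\Lipo(X,Y)$ for the Lipschitz maps that preserve base points, $\Lip(f)$ for the Lipschitz constant, and $X^\#=\Lipo(X,\K)$. For $g\in X^\#$ and $e\in E$, the map $x\mapsto g(x)e$ is denoted by $g\cdot e$.

The \emph{Lipschitz tensor product} $X\boxtimes E$ is spanned by the functionals
$$
\delta_{(x,y)}\boxtimes e\colon f\mapsto\pair{f(x)-f(y)}{e}\qquad(x,y\in X,\ e\in E)
$$
on $\Lipo(X,E^*)$. Plainly $\delta_{(x,y)}\boxtimes e$ is linear in $e$, and
\begin{equation}\label{diff}
\delta_{(x,y)}\boxtimes e=\delta_{(x,0)}\boxtimes e-\delta_{(y,0)}\boxtimes e.
\end{equation}
A \emph{Lipschitz cross-norm} is a norm $\alpha$ on $X\boxtimes E$ with $\alpha(\delta_{(x,y)}\boxtimes e)=d(x,y)\|e\|$ for all $x,y,e$. The resulting normed space is $X\boxtimes_\alpha E$, and its completion is $X\widehat{\boxtimes}_\alpha E$. We call $\alpha$ \emph{dualizable} if $|u(g\cdot\phi)|\le\Lip(g)\|\phi\|\alpha(u)$ for all $u\in X\boxtimes E$, $g\in X^\#$ and $\phi\in E^*$.

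\begin{definition}
A map $f\colon X\to E^*$ with $f(0)=0$ is an \emph{$\alpha$-Lipschitz operator} if, for some $C\ge0$,
\begin{equation}\label{def}
\left|\sum_{i=1}^n\pair{f(x_i)-f(y_i)}{e_i}\right|
\le C\,\alpha\left(\sum_{i=1}^n\delta_{(x_i,y_i)}\boxtimes e_i\right)
\end{equation}
for all finite families $x_i,y_i\in X$ and $e_i\in E$. The least such $C$ is $\Lipa(f)$, and the set of these maps is $\Lipa(X,E^*)$.
\end{definition}

The case $n=1$ shows that these maps are Lipschitz, so that the sum on the left of \eqref{def} is the value at $f$ of the tensor on the right. We use this only in Sections \ref{s3} and \ref{s4}.

\section{Duality for $\alpha$-Lipschitz operators}\label{s2}

Here is the main theorem, \cite[Theorem 3.1]{dual}.

\begin{theorem}\label{main}
For every Lipschitz cross-norm $\alpha$ on $X\boxtimes E$, the set $\Lipa(X,E^*)$ is a Banach space under the norm $\Lipa$, and the formula
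$$
\Lambda(f)\left(\sum_{i=1}^n\delta_{(x_i,y_i)}\boxtimes e_i\right)=\sum_{i=1}^n\pair{f(x_i)-f(y_i)}{e_i}
$$
defines an isometric isomorphism $\Lambda$ of $\Lipa(X,E^*)$ onto $(X\widehat{\boxtimes}_\alpha E)^*$. Its inverse is given by $\pair{\Lambda^{-1}(\varphi)(x)}{e}=\varphi(\delta_{(x,0)}\boxtimes e)$.
\end{theorem}

\begin{proof}
A normed space has the same dual as its completion. For $\varphi\in(X\boxtimes_\alpha E)^*$, put $\pair{f_\varphi(x)}{e}=\varphi(\delta_{(x,0)}\boxtimes e)$. Since $\alpha(\delta_{(x,0)}\boxtimes e)=d(x,0)\|e\|$, this defines a map $f_\varphi\colon X\to E^*$ with $f_\varphi(0)=0$. By \eqref{diff},
\begin{equation}\label{key}
\varphi\left(\sum_{i=1}^n\delta_{(x_i,y_i)}\boxtimes e_i\right)=\sum_{i=1}^n\pair{f_\varphi(x_i)-f_\varphi(y_i)}{e_i}.
\end{equation}
Thus \eqref{def} for $f_\varphi$ is exactly the inequality $|\varphi|\le C\alpha$. So $\varphi\mapsto f_\varphi$ is a linear injection with $\Lipa(f_\varphi)=\|\varphi\|$.

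Its range is all of $\Lipa(X,E^*)$. Indeed, if $f$ satisfies \eqref{def}, then the sum on the left of \eqref{def} vanishes whenever the tensor on the right does. That sum is therefore a well-defined linear function $\varphi$ of the tensor, bounded by \eqref{def}, and $f_\varphi=f$. Hence $\Lipa(X,E^*)$ is an isometric copy of the dual space, and \eqref{key} says that $\Lambda$ is the inverse of $\varphi\mapsto f_\varphi$.
\end{proof}

\begin{remark}
The cross-norm condition served only to make the maps $e\mapsto\delta_{(x,0)}\boxtimes e$ bounded. The theorem therefore holds for every norm on $X\boxtimes E$ with that property.
\end{remark}

\section{Which spaces of Lipschitz operators are canonical duals}\label{s3}

A \emph{Lipschitz operator Banach space} is a linear subspace $B(X,E^*)$ of $\Lipo(X,E^*)$ with a complete norm $\|\cdot\|_B\ge\Lip$, which contains every map $g\cdot\phi$ with $g\in X^\#$ and $\phi\in E^*$, and satisfies $\|g\cdot\phi\|_B=\Lip(g)\|\phi\|$. The \emph{weak* Lipschitz operator topology} on $\Lipo(X,E^*)$ is the Hausdorff weak topology $\tau$ induced by $X\boxtimes E$.

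The next theorem comes from \cite[Section 6]{dual}. Condition (iii) appears there in the following form: the $\tau$-limit $f$ of a bounded net $\{f_\gamma\}$ in $B(X,E^*)$ lies in $B(X,E^*)$, and $\|f\|_B\le\sup_\gamma\|f_\gamma\|_B$. The two forms are equivalent by scaling.

\begin{theorem}\label{converse}
For a Lipschitz operator Banach space $B(X,E^*)$ with closed unit ball $K$, these conditions are equivalent:
\begin{enumerate}
\item $B(X,E^*)=\Lipa(X,E^*)$, with equal norms, for some dualizable Lipschitz cross-norm $\alpha$.
\item $K$ is $\tau$-compact.
\item $K$ is $\tau$-closed in $\Lipo(X,E^*)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Theorem \ref{main} and Alaoglu's theorem show that (i) implies (ii). Since $\tau$ is Hausdorff, (ii) implies (iii).

Assume (iii), and consider the seminorm $\alpha(u)=\sup_{f\in K}|u(f)|$. From $\|\cdot\|_B\ge\Lip$ we get $\alpha(\delta_{(x,y)}\boxtimes e)\le d(x,y)\|e\|$, so $\alpha$ is finite. From $\|g\cdot\phi\|_B=\Lip(g)\|\phi\|$ we get
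\begin{equation}\label{dualizable}
|u(g\cdot\phi)|\le\Lip(g)\|\phi\|\alpha(u).
\end{equation}
Taking $g=d(\cdot,y)-d(0,y)$ and a functional $\phi$ that norms $e$ gives $\alpha(\delta_{(x,y)}\boxtimes e)\ge d(x,y)\|e\|$. By \eqref{diff}, any $u\ne0$ can be written as $\sum_{i=1}^n\delta_{(z_i,0)}\boxtimes e_i$ with distinct points $z_i\ne0$ and $e_1\ne0$. Taking $g=d(\cdot,\{0,z_2,\dots,z_n\})$ and $\pair{\phi}{e_1}\neq0$ in \eqref{dualizable} gives $\alpha(u)>0$. Thus $\alpha$ is a dualizable Lipschitz cross-norm.

The set $K$ is absolutely convex and $\tau$-closed, so the separation theorem yields
$$
K=\{f\in\Lipo(X,E^*)\colon |u(f)|\le\alpha(u)\text{ for all }u\in X\boxtimes E\}.
$$
This is the closed unit ball of $\Lipa(X,E^*)$, and (i) follows.
\end{proof}

\section{Representation of maximal Lipschitz operator Banach ideals}\label{s4}

\subsection{Definitions}

We follow the terminology of \cite[Section 7]{dual}. The symbols $\mfin(X)$, $\fin(E)$ and $\cofin(E)$ stand for the finite subsets of $X$ containing $0$, the finite-dimensional subspaces of $E$, and the closed finite-codimensional subspaces of $E$. The corresponding inclusion and quotient maps are $I_Y\colon Y\to X$, $J_M\colon M\to E$ and $Q_L\colon E\to E/L$.

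For $h\in\Lipo(Z,X)$ and $T\in\L(F,E)$, the operator $h\boxtimes T\colon Z\boxtimes F\to X\boxtimes E$ is defined by
$$
\big((h\boxtimes T)u\big)(f)=u(T^*fh)\qquad(f\in\Lipo(X,E^*)).
$$
It sends $\delta_{(x,y)}\boxtimes e$ to $\delta_{(h(x),h(y))}\boxtimes Te$.

\begin{definition}
A \emph{generic Lipschitz cross-norm} $\alpha$ is a choice of a dualizable Lipschitz cross-norm on every $X\boxtimes E$, with the \emph{metric mapping property} $\|h\boxtimes T\|\le\Lip(h)\|T\|$. It is \emph{finitely generated} if, for every $u\in X\boxtimes E$,
$$
\alpha(u)=\inf\{\alpha(u_0)\colon Y\in\mfin(X),\ M\in\fin(E),\ u_0\in Y\boxtimes M,\ (I_Y\boxtimes J_M)u_0=u\},
$$
where $\alpha(u_0)$ is computed in $Y\boxtimes M$.
\end{definition}

\begin{definition}
A \emph{generic Lipschitz operator Banach ideal} $A$ is a choice of a linear subspace $A(X,E)$ of every $\Lipo(X,E)$, with a complete norm $\|\cdot\|_A\ge\Lip$. Putting $\|f\|_A=\infty$ for $f\notin A(X,E)$, one requires that $\|g\cdot e\|_A\le\Lip(g)\|e\|$ and that the \emph{ideal property} $\|Sfh\|_A\le\|S\|\|f\|_A\Lip(h)$ hold for $f\in A(X,E)$, $h\in\Lipo(Z,X)$ and $S\in\L(E,F)$. The ideal is \emph{maximal} if, for every $f\in\Lipo(X,E)$,
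$$
\|f\|_A=\sup\{\|Q_LfI_Y\|_A\colon Y\in\mfin(X),\ L\in\cofin(E)\}.
$$
It is \emph{associated} with $\alpha$ if $A(Y,H^*)=\Lipa(Y,H^*)$, with equal norms, whenever $Y$ is finite and $H$ is finite-dimensional.
\end{definition}

We also put $\Lipa(f)=\infty$ when $f$ is not $\alpha$-Lipschitz.

\subsection{An inequality for finite sums}

The following classical lemma passes from adjoint operators $T^*\colon E^*\to H^*$ to arbitrary ones.

\begin{lemma}\label{lem}
Let $H$ be a finite-dimensional normed space, $v_1,\dots,v_n\in H$, $\phi_1,\dots,\phi_n\in E^*$ and $C\ge0$. If
$$
\left|\sum_{i=1}^n\pair{\phi_i}{Tv_i}\right|\le C\|T\|\qquad\text{for all }T\in\L(H,E),
$$
then
$$
\left|\sum_{i=1}^n\pair{S\phi_i}{v_i}\right|\le C\|S\|\qquad\text{for all }S\in\L(E^*,H^*).
$$
\end{lemma}

\begin{proof}
Fix $0<\eta<1$ and an $\eta$-net $w_1,\dots,w_m\in B_H$ of $B_H$. Then $(1-\eta)\|T\|\le\max_j\|Tw_j\|$ for all $T\in\L(H,E)$. Hence $(Tw_j)_{j=1}^m\mapsto\sum_i\pair{\phi_i}{Tv_i}$ is a well-defined functional of norm at most $C/(1-\eta)$ on a subspace of $\ell_\infty^m(E)$. By the Hahn--Banach theorem, there are $\psi_1,\dots,\psi_m\in E^*$ with $\sum_j\|\psi_j\|\le C/(1-\eta)$ and
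$$
\sum_{i=1}^n\pair{\phi_i}{Tv_i}=\sum_{j=1}^m\pair{\psi_j}{Tw_j}\qquad(T\in\L(H,E)).
$$
For $T$ of rank one, this says that $\sum_i\phi_i\otimes v_i=\sum_j\psi_j\otimes w_j$ in the algebraic tensor product $E^*\otimes H$. Applying the bilinear form $(\phi,v)\mapsto\pair{S\phi}{v}$ to both sides, we obtain
$$
\left|\sum_{i=1}^n\pair{S\phi_i}{v_i}\right|=\left|\sum_{j=1}^m\pair{S\psi_j}{w_j}\right|\le\frac{C\|S\|}{1-\eta}.
$$
Now let $\eta\to0$.
\end{proof}

\subsection{The representation theorem}

We can now prove the theorem of \cite[Section 7.4]{dual}.

\begin{theorem}\label{rep}
If the maximal generic Lipschitz operator Banach ideal $A$ is associated with the finitely generated generic Lipschitz cross-norm $\alpha$, then
\begin{align}
A(X,E^*)&=(X\widehat{\boxtimes}_\alpha E)^*,\label{rep1}\\
A(X,E)&=(X\widehat{\boxtimes}_\alpha E^*)^*\cap\Lipo(X,E)\label{rep2}
\end{align}
isometrically, for all $X$ and $E$. In \eqref{rep2}, a map $f$ is identified with $\kappa_Ef$.
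\end{theorem}

\begin{proof}
By Theorem \ref{main}, \eqref{rep1} means that $\Lipa(f)=\|f\|_A$ for every $f\in\Lipo(X,E^*)$.

Suppose that $\|f\|_A<\infty$. If $u=(I_Y\boxtimes J_M)u_0$ with $Y\in\mfin(X)$ and $M\in\fin(E)$, then association and the ideal property give
$$
|u(f)|=|u_0(J_M^*fI_Y)|\le\|J_M^*fI_Y\|_A\,\alpha(u_0)\le\|f\|_A\,\alpha(u_0).
$$
Since $\alpha$ is finitely generated, $\Lipa(f)\le\|f\|_A$.

Suppose that $\Lipa(f)<\infty$. Take $Y\in\mfin(X)$ and $L\in\cofin(E^*)$, and write $E^*/L=H^*$ with $H$ finite-dimensional. Let $u=\sum_i\delta_{(x_i,y_i)}\boxtimes v_i\in Y\boxtimes H$ and $\phi_i=f(x_i)-f(y_i)$. For every $T\in\L(H,E)$, the metric mapping property gives
$$
\Big|\sum_i\pair{\phi_i}{Tv_i}\Big|=\big|\big((I_Y\boxtimes T)u\big)(f)\big|\le\Lipa(f)\,\alpha(u)\,\|T\|.
$$
Lemma \ref{lem} with $S=Q_L$ yields $|u(Q_LfI_Y)|\le\Lipa(f)\alpha(u)$. Therefore $\|Q_LfI_Y\|_A\le\Lipa(f)$ by association, and $\|f\|_A\le\Lipa(f)$ by maximality. This proves \eqref{rep1}.

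Finally, let $f\in\Lipo(X,E)$. For $L\in\cofin(E)$, the space $E/L$ is its own bidual and $Q_L=Q_L^{**}\kappa_E$. The ideal property gives
$$
\|Q_LfI_Y\|_A\le\|\kappa_Ef\|_A\le\|f\|_A\qquad(Y\in\mfin(X)).
$$
By maximality, $\|f\|_A=\|\kappa_Ef\|_A$. So \eqref{rep2} follows from \eqref{rep1} applied with $E^*$ in place of $E$.
\end{proof}

\begin{thebibliography}{10}

\bibitem{tensor}
M. G. Cabrera-Padilla, J. A. Ch\'avez-Dom\'{\i}nguez, A. Jim\'enez-Vargas and M. Villegas-Vallecillos, \emph{Lipschitz tensor product}, arXiv:1408.1874.

\bibitem{dual}
\bysame, \emph{Duality for ideals of Lipschitz maps}, arXiv:1506.05991; Banach J. Math. Anal. \textbf{11} (2017), no.~1.

\bibitem{max}
\bysame, \emph{Maximal Banach ideals of Lipschitz maps}, Ann. Funct. Anal. \textbf{7} (2016), 593--608.

\bibitem{cd11}
J. A. Ch\'avez-Dom\'{\i}nguez, \emph{Duality for Lipschitz $p$-summing operators}, J. Funct. Anal. \textbf{261} (2011), 387--407.

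\bibitem{dean}
D. W. Dean, \emph{The equation $L(E,X^{**})=L(E,X)^{**}$ and the principle of local reflexivity}, Proc. Amer. Math. Soc. \textbf{40} (1973), 146--148.

\bibitem{df}
A. Defant and K. Floret, \emph{Tensor norms and operator ideals}, North-Holland, Amsterdam, 1993.

\bibitem{fj}
J. D. Farmer and W. B. Johnson, \emph{Lipschitz $p$-summing operators}, Proc. Amer. Math. Soc. \textbf{137} (2009), 2989--2995.

\bibitem{j70}
J. A. Johnson, \emph{Banach spaces of Lipschitz functions and vector-valued Lipschitz functions}, Trans. Amer. Math. Soc. \textbf{148} (1970), 147--169.

\bibitem{ng}
K. F. Ng, \emph{On a theorem of Dixmier}, Math. Scand. \textbf{29} (1971), 279--280.

\bibitem{saadi}
K. Saadi, \emph{On the composition ideals of Lipschitz mappings}, arXiv:1507.05872.

\end{thebibliography}

\end{document}
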